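\documentclass[11pt,reqno]{amsart}
\usepackage[hmargin=3.2cm,vmargin=3.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\PSL}{\mathrm{PSL}_2(\C)}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\supp}{supp}

\title[Non-discreteness in stable Hamiltonian topology]{Non-discreteness in high dimensional\\ stable Hamiltonian topology}
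\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cieliebak and Volkov proved that, on a closed three-manifold, a stable Hamiltonian structure is stably homotopic to every cohomologous one that is sufficiently $C^2$-close. They asked whether this holds in higher dimensions. We show that it does not. For each $k\geq 2$ and each odd dimension at least $24k^2+60k+27$, we give a stable Hamiltonian structure all of whose $C^k$-neighborhoods meet infinitely many stable homotopy classes in its cohomology class. The obstruction is an invariant submanifold with Anosov dynamics that survives every stable homotopy, but can be created by a $C^k$-small perturbation.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed oriented manifold of dimension $2n+1$. A one-form $\lambda$ and a closed two-form $\omega$ make up a \emph{stable Hamiltonian structure} on $M$ if $\lambda\wedge\omega^n>0$ and $\ker\omega\subset\ker d\lambda$. The basic examples are contact forms and symplectic mapping tori. The notion goes back to the stable hypersurfaces of Hofer and Zehnder \cite{HZ}, and it is the standing hypothesis for compactness in symplectic field theory \cite{BEHWZ}. Following Cieliebak and Volkov \cite{CV}, a \emph{stable homotopy} is a smooth family $(\lambda_t,\omega_t)$ of such structures along which the class $[\omega_t]$ does not change.

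The first theorem of \cite{CV} says that stable homotopy classes form a discrete set in dimension three: every stable Hamiltonian structure has a $C^2$-neighborhood in which all the cohomologous structures are stably homotopic to it. Cieliebak and Volkov take this as the justification for the name ``stable Hamiltonian topology'', and the first question of their paper is whether it has an analog in higher dimensions \cite[Section 1]{CV}. Other local properties have been studied since. Stability of hypersurfaces is not an open condition \cite{CFP,C}, and Cardona and Gironella \cite{CG} showed that in high dimensions neither stable hypersurfaces nor non-degenerate stable Hamiltonian structures are dense. These results do not distinguish stable homotopy classes. As far as we know, the question of discreteness has remained open in every dimension greater than three. Our main result answers it in the negative, even if $C^2$ is replaced by any finite regularity.

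\begin{theorem}\label{thm:main}
Let $k\geq 2$ and $n\geq 12k^2+30k+13$. There is a closed manifold of dimension $2n+1$ with a stable Hamiltonian structure $(\lambda_\infty,\omega_\infty)$ that has the following property. Every $C^k$-neighborhood of $(\lambda_\infty,\omega_\infty)$ contains infinitely many stable Hamiltonian structures $(\lambda,\omega)$ with $[\omega]=[\omega_\infty]$, no two of which are stably homotopic, and none of which is stably homotopic to $(\lambda_\infty,\omega_\infty)$.
\end{theorem}

The structure $(\lambda_\infty,\omega_\infty)$ is very simple. It is the product of the standard contact form on a Heisenberg nilmanifold with a symplectic two-sphere, and all its Reeb orbits are closed. For $k=2$ the theorem applies in every odd dimension at least $243$. Low dimensions and the $C^\infty$-topology are not covered, see Remark \ref{rem:limits}.

The proof starts from the key idea of \cite{CG}, which is to embed an Anosov flow as an invariant submanifold and use its persistence as an obstruction. There the submanifold persists because it is normally hyperbolic. That property is open, but it can be lost along a homotopy. We replace it by a condition on the ``coupling functions'', the first integrals introduced in \cite{CG} to compare $d\lambda$ with $\omega$. An \emph{anchor} is, roughly, an invariant copy of the unit tangent bundle of a hyperbolic three-manifold along which $d\lambda$ has non-real eigenvalues with respect to $\omega$, and whose normal holonomy is rigid (Definition \ref{def:anchor}).

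\begin{theorem}\label{thm:persist}
Let $(\lambda_t,\omega_t)_{t\in[0,1]}$ be a stable homotopy on a closed manifold. If $(\lambda_0,\omega_0)$ has an anchor, then $(\lambda_1,\omega_1)$ has an anchor of the same type.
\end{theorem}

An anchor cannot be created at a small scale, so we create it at a very large one. We enlarge the hyperbolic manifold until its dynamics and its normal holonomy become slow, and wrap it around a nilmanifold of high dimension. The anchors escape to infinity as the perturbation tends to zero, which cannot happen along a stable homotopy.

Several ingredients have antecedents. The five-dimensional structure carried by an anchor is the example of Cieliebak, Frauenfelder and Paternain \cite{CFP}, who also observed that the pair $(d\lambda,\omega)$ forces conformal dynamics on its stable perturbations. The local rigidity of such flows belongs to the theory of Ghys \cite{Gh} and Sadovskaya \cite{Sa}; see also Abouanass \cite{Ab}. Proposition \ref{prop:horizontal} is a version, for non-integrable distributions, of the stability theorems of Langevin--Rosenberg \cite{LR} and Stowe \cite{St}.\\

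\textbf{Organization of this paper.} Section \ref{s:pre} introduces the coupling operator and collects facts about geodesic flows. Anchors are defined in Section \ref{s:anchors}, where Theorem \ref{thm:persist} is proved. In Section \ref{s:construction} we construct them and deduce Theorem \ref{thm:main}.

\section{Preliminaries}\label{s:pre}

\subsection{The coupling operator}\label{ss:coupling}

The \emph{Reeb field} $R$ of $(\lambda,\omega)$ is defined by $\iota_R\omega=0$ and $\lambda(R)=1$. Its flow preserves $\lambda$ and $\omega$. Both $\omega$ and $d\lambda$ descend to $TM/\langle R\rangle$, where $\omega$ is symplectic. We define the \emph{coupling operator} $A$ of this bundle by
$$d\lambda=\omega(A\,\cdot,\cdot).$$
It is self-adjoint for $\omega$ and commutes with the linearized Reeb flow. Its characteristic polynomial is the square of $(d\lambda-z\omega)^n/\omega^n$. The coefficients of the latter polynomial are first integrals of $R$; up to constants, they are the coupling functions of \cite[Section 2.1]{CG}.

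Suppose that at each point of a compact set $A$ has exactly two non-real eigenvalues, each of multiplicity two. Near this set, and for all nearby structures, the eigenvalues that stay away from the real axis determine a smooth spectral subbundle of rank four. We denote by $\cD\subset TM$ its preimage. This is a distribution of rank five that contains $R$ and is invariant under its flow. The subbundle $\cD/\langle R\rangle$ is symplectic. Its $\omega$-orthogonal $V\cong TM/\cD$ is the complementary spectral subbundle.

The distribution $\cD$ need not be integrable. However, along a five-dimensional integral manifold the bundle $V$ carries the \emph{Bott connection} $\nabla_Yv=[Y,v] \bmod \cD$, where $Y$ is extended as a section of $\cD$. If we regard $\cD$ as a non-linear connection on a tubular neighborhood, then $\nabla$ is its linearization. The Bott connection is invariant under the Reeb flow, and its parallel transport along $R$ is the linearized flow. Since $[R,\cD]\subset\cD$, its curvature vanishes on $R$.

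\subsection{Inputs from dynamics}\label{ss:dyn}

Let $X=\Gamma\backslash\mathbb{H}^3$ be a closed oriented hyperbolic three-manifold and $N=\Gamma\backslash\PSL/\mathrm{SO}(2)$ its unit tangent bundle. We write $\alpha$ for the Liouville form and $Z$ for the geodesic field. The bundle $Q=TN/\langle Z\rangle\cong\ker\alpha$ splits as $Q^s\oplus Q^u$, and the flow multiplies lengths in these planes by $e^{-t}$ and $e^{t}$. Let $L\to N$ be the Hermitian line bundle with fiber $v^\perp$ over $v\in N$, with the connection induced by the Levi-Civita connection.

Write the Maurer--Cartan form of $\PSL$ as $\left(\begin{smallmatrix}\varpi/2&\beta^+\\ \beta^-&-\varpi/2\end{smallmatrix}\right)$. The real part of $\varpi$ is $\alpha$, and its imaginary part is the connection form of $L$. Thus
$$\Omega:=d\varpi=-2\beta^+\wedge\beta^-=d\alpha+i\psi$$
is a form on $N$, and $L$ has curvature $\pm i\psi$. The closed form $\psi$ has non-zero integral on the fibers $S^2$ of $N\to X$. Moreover $\iota_Z\Omega=0$, $\Omega^2=0$ and $\Omega\wedge\overline\Omega\neq0$.

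Let $P$ be the involution of $Q$ equal to $1$ on $Q^u$ and to $-1$ on $Q^s$. Both $\Omega$ and $P$ come from the space $\mathcal{X}=(\C P^1\times\C P^1)\setminus\Delta$ of oriented geodesics of $\mathbb{H}^3$. On $\mathcal X$, the tensor $\Omega(P\cdot,\cdot)$ is a multiple of $dz\,dw/(z-w)^2$. This is a holomorphic Riemannian metric of constant non-zero Gauss curvature.

\begin{lemma}\label{lem:inv}
Let $W\to N$ be a vector bundle with a connection, and lift the geodesic flow to $W$ by parallel transport.
\begin{enumerate}
\item If the time $t$ map on $W$ has norm at most $Ce^{|t|/2}$, then every continuous invariant section of $Q^*\otimes W$ vanishes.
\item If $W$ is flat, Hermitian and has no non-zero parallel section, then every continuous invariant section of $\Lambda^2Q^*\otimes W$ vanishes.
\item The continuous invariant sections of $\Lambda^2Q^*$ are the constant linear combinations of $d\alpha$ and $\psi$.
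\end{enumerate}
\end{lemma}

The last item is due to Kanai, see \cite[Section 4]{CFP}.

\begin{proof}
For (1), let $t\to+\infty$ on $Q^s$ and $t\to-\infty$ on $Q^u$. In (2) and (3), the components along $\Lambda^2Q^s$ and $\Lambda^2Q^u$ vanish for the same reason. In a left-invariant frame, each mixed component is a continuous $\Gamma$-equivariant function on $\PSL$ with values in a unitary representation, and it is right-invariant under the real diagonal subgroup. Conjugation by this subgroup contracts the two horospherical subgroups, one in each time direction. By uniform continuity the function is invariant under both of them, so it is constant. Its value is fixed by $\Gamma$, which gives (2). In (3) the form is left-invariant and $\mathrm{SO}(2)$-invariant, hence a combination of the real and imaginary parts of $\beta^+\wedge\beta^-$.
\end{proof}

We also need an elementary and robust form of the radial estimates for Anosov flows, cf.\ \cite{DZ}. We write $\norm{\cdot}_r$ for the Sobolev $H^r$-norm.

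\begin{lemma}\label{lem:estimate}
Let $\cL_i=\nabla_{Z_i}+B_i$ be operators on a Euclidean vector bundle over $N$, where $\nabla$ is a fixed metric connection, $Z_i\to Z$ in $C^\infty$, and the endomorphisms $B_i$ converge in $C^\infty$. For every large integer $r$ there is $C_r$ such that, for all large $i$ and all smooth sections $\varphi$,
$$\norm{\varphi}_r\leq C_r\left(\norm{\cL_i\varphi}_r+\norm{\varphi}_{r-1}\right).$$
\end{lemma}

\begin{proof}
Split a covector $\xi$ into $\xi(Z)$ and two components $\xi^\pm$ whose norms the lifted flow multiplies by $e^{\pm t}$. Let $E$ be a symmetric differential operator with scalar principal symbol $p=|\xi^+|^{2r}-|\xi^-|^{2r}$. The operator $\cL_i^*E+E\cL_i$ has order $2r$. Its principal symbol is
$$\pm\{\xi(Z_i),p\}+p\,(B_i+B_i^*-\operatorname{div}Z_i),$$
and the last factor is bounded by a constant $C_0$ independent of $r$ and $i$. After replacing $E$ by $-E$ if necessary, the limit of this symbol is at least $(2r-C_0)(|\xi^+|^{2r}+|\xi^-|^{2r})$. Hence, for $2r>C_0$ and large $i$, the operator $\cL_i^*E+E\cL_i+\cL_i^*(\nabla^*\nabla)^{r-1}\cL_i$ has a uniformly positive principal symbol. G\aa rding's inequality gives
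$$\norm{\varphi}_r^2\leq C\left(\norm{\varphi}_r\norm{\cL_i\varphi}_r+\norm{\cL_i\varphi}_{r-1}^2+\norm{\varphi}_{r-1}^2\right),$$
and the claim follows.
\end{proof}

\section{Anchors and their persistence}\label{s:anchors}

This section proves Theorem \ref{thm:persist}. We first show that the structure carried by an anchor is preserved by perturbations and by limits (Proposition \ref{prop:geodesic}). We then give a criterion for an integral manifold of $\cD$ to persist (Proposition \ref{prop:horizontal}). With these tools, the existence of an anchor becomes an open and closed condition along a stable homotopy.

\subsection{Geodesic structures}

\begin{defi}
A stable Hamiltonian structure on $N$ is \emph{geodesic with parameters} $(a,b,c)$ if
$$\omega=a\,d\alpha+b\,\psi,\qquad \lambda=c\,\alpha+\eta,$$
where $b\neq0$, $\eta$ is closed and $\lambda(Z)>0$.
\end{defi}

The function $\eta(Z)$ has mean zero for the volume $\alpha\wedge d\alpha^2$, so $c>0$. The Reeb field is $Z/\lambda(Z)$, and its top Lyapunov exponent for the volume $\lambda\wedge\omega^2$ is $1/c$. The coupling operator has the two non-real eigenvalues $c/(a\pm ib)$.

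\begin{prop}\label{prop:geodesic}
Let $(\lambda_i,\omega_i)\to(\lambda,\omega)$ be a $C^\infty$-convergent sequence of stable Hamiltonian structures on $N$.
\begin{enumerate}
\item If $(\lambda,\omega)$ is geodesic, then for large $i$ there are diffeomorphisms $h_i\to\Id$ such that $h_i^*(\lambda_i,\omega_i)$ is geodesic.
\item Suppose that $(\lambda_i,\omega_i)$ is the pullback, by a diffeomorphism $g_i$, of a geodesic structure with parameters $(a_i,b,c_i)\to(a,b,c)$, where $c>0$. Then along a subsequence there are diffeomorphisms $h_i\to\Id$ such that $(g_ih_i)^*\Omega$ does not depend on $i$, and $(\lambda,\omega)$ is the pullback by $g_ih_i$ of a geodesic structure with parameters $(a,b,c)$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with a step common to both items. Let $\Omega_i$ be a closed complex two-form with $\Omega_i^2=0$, $\Omega_i\wedge\overline\Omega_i\neq0$ and $\iota_{R_i}\Omega_i=0$. By the Newlander--Nirenberg theorem, the local transversals to $R_i$ are complex surfaces on which $\Omega_i$ is holomorphic. Let $P_i$ be an invariant holomorphic field of traceless involutions of $TN/\langle R_i\rangle$. Assume that the metric $\Omega_i(P_i\cdot,\cdot)$ has the same constant curvature as $\Omega(P\cdot,\cdot)$. Then $(\Omega_i,P_i)$ is locally isomorphic to $(\Omega,P)$ on $\mathcal X$, uniquely up to $\PSL$. So there are a developing map $\dev_i\colon\widetilde N\to\mathcal X$ and a holonomy representation $\pi_1(N)\to\PSL$.

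Suppose that $(\Omega_i,P_i)$ converges in $C^\infty$ to a pair $(\Omega_\infty,P_\infty)$ of the same kind, whose holonomy is an isomorphism onto a cocompact lattice. After normalizing them at a base point, the developing maps and the holonomies converge. By Weil's local rigidity theorem \cite{We}, we may compose $\dev_i$ with elements tending to the identity so that all the holonomies coincide. For $x\in\widetilde N$, let $h_i(x)$ be the unique point of a small normal disk to $R$ at $x$ with $\dev_i(h_i(x))=\dev_\infty(x)$. This defines diffeomorphisms of $N$ with
\begin{equation}\label{eq:ET}
h_i\to\Id,\qquad h_i^*\Omega_i=\Omega_\infty .
\end{equation}

\emph{Proof of (1).} For large $i$, the flow of $R_i$ is Anosov and preserves a volume form, so it is transitive. The coupling functions are therefore constant. Hence $(d\lambda_i-\mu_i\omega_i)^2=0$ for a constant $\mu_i$ tending to $c/(a+ib)$. The forms $\Omega_i=(d\lambda_i-\mu_i\omega_i)/(\sqrt{-1}\,b\mu_i)$ are as above and converge to $\Omega$.

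The flow is holomorphic on $TN/\langle R_i\rangle$, so its stable and unstable bundles there are complex lines. Let $P_i$ be the corresponding involution, so that $P_i\to P$ in $C^0$. The rates of $R_i/\alpha(R_i)$ are close to $\pm1$, which implies that $P_i$ is of class $C^1$, see \cite{HPS} or \cite[Section 2]{CFP}. Now $\bar\partial P_i$ is a continuous invariant tensor with three indices. Each of its components is expanded or contracted at a rate close to an odd integer, so $\bar\partial P_i=0$. Elliptic estimates then give $P_i\to P$ in $C^\infty$.

The curvature of $\Omega_i(P_i\cdot,\cdot)$ is a first integral, hence constant. After multiplying $\Omega_i$ by a constant close to $1$, we can apply \eqref{eq:ET}. It shows that $h_i^*\omega_i$ and $h_i^*d\lambda_i$ are constant combinations of $d\alpha$ and $\psi$. The second form is exact, so it is a multiple of $d\alpha$.

\emph{Proof of (2).} Set $\Omega_i=g_i^*\Omega$ and $P_i=g_i^*P$. We have $\operatorname{Re}\Omega_i=d\lambda_i/c_i$ and $\operatorname{Im}\Omega_i=(\omega_i-a_i\,d\lambda_i/c_i)/b$. Thus $\Omega_i$ converges to a form $\Omega_\infty$, with $\Omega_\infty\wedge\overline\Omega_\infty=2\omega^2/(a^2+b^2)\neq0$.

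We claim that $P_i$ is bounded in $C^0$. If not, by elliptic estimates a subsequence of $P_i/\norm{P_i}_{C^0}$ converges to a non-zero holomorphic invariant field of nilpotent endomorphisms. Outside a set of measure zero, this field has the form $\Omega_\infty(e,\cdot)e$, where the vector $e\neq0$ is invariant up to sign. By Poincar\'e recurrence, $e$ has Lyapunov exponent zero almost everywhere. The linearized flow on $TN/\langle R\rangle$ is complex linear with determinant one, so all its exponents vanish almost everywhere.

On the other hand, let $\phi_i^t$ be the flow of $R_i$ and $m_i$ its normalized volume. By the subadditive ergodic theorem,
$$\frac1t\int_N\log\norm{D\phi_i^t}\,dm_i\geq\frac1{c_i}\qquad\text{for all }t>0 .$$
This inequality passes to the limit, so the top exponent of $R$ has integral at least $1/c$. This contradiction proves the claim.

A subsequence of $P_i$ therefore converges in $C^\infty$ to an involution $P_\infty$. The holonomies of $(\Omega_i,P_i)$ are isomorphisms onto conjugates of $\Gamma$. By Mostow rigidity $\operatorname{Out}(\Gamma)$ is finite, so along a subsequence they lie in one conjugacy class of representations. This class is closed, because the representations are irreducible. Hence \eqref{eq:ET} applies and gives $(g_ih_i)^*\Omega=\Omega_\infty$. Taking real and imaginary parts concludes the proof.
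\end{proof}

\subsection{Persistence of horizontal sections}

\begin{defi}
A vector bundle with connection $(W,\nabla)$ over $N$ is \emph{acyclic} if it has no non-zero parallel section, and every $W$-valued one-form $e$ with $\iota_Zd_\nabla e=0$ equals $\nabla\sigma$ for some section $\sigma$.
\end{defi}

\begin{lemma}\label{lem:acyclic}
A Hermitian bundle $(W,\nabla)$ is acyclic in each of the following cases:
\begin{enumerate}
\item its curvature is $iF\cdot\Id$, for a non-zero constant combination $F$ of $d\alpha$ and $\psi$;
\item it is flat and $H^0(N;W)=H^1(N;W)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi=d_\nabla e$ satisfy $\iota_Z\varphi=0$, and write $\cL=\iota_Zd_\nabla+d_\nabla\iota_Z$ for the Lie derivative. In case (2) we have $\cL\varphi=0$. Then $\varphi=0$ by Lemma \ref{lem:inv}(2), so $e$ is closed and hence exact.

In case (1) there is no parallel section, and $\cL\varphi=\iota_Z(iF\wedge e)=i\,e(Z)F$. The form $F$ is non-degenerate on $Q$, so there is an invariant bivector $\Pi$ with $F(\Pi)=1$. The section $\sigma=-i\varphi(\Pi)$ satisfies $\nabla_Z\sigma=e(Z)$. Thus $e'=e-\nabla\sigma$ has $e'(Z)=0$ and $\cL e'=0$, and it vanishes by Lemma \ref{lem:inv}(1).
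\end{proof}

\begin{prop}\label{prop:horizontal}
Let $\sigma_0$ be a section of a fiber bundle over $N$. Let $\cD_t$ be connections defined near $\sigma_0$, and let $R_t$ be vector fields tangent to $\cD_t$ with $[R_t,\cD_t]\subset\cD_t$. Assume that:
\begin{itemize}
\item[-] $(\cD_t,R_t)\to(\cD_0,R_0)$ in $C^\infty$ as $t\to0$;
\item[-] $\sigma_0$ is horizontal for $\cD_0$, and $R_0$ projects along it to a positive multiple of $Z$;
\item[-] the linearization $(W,\nabla)$ of $\cD_0$ along $\sigma_0$ is acyclic.
\end{itemize}
Then for small $t$ the connection $\cD_t$ has a horizontal section $\sigma_t$, and $\sigma_t\to\sigma_0$ in $C^\infty$. If $\cD_t$ is smooth in $t$, so is $\sigma_t$.
\end{prop}

\begin{proof}
Identify a neighborhood of $\sigma_0$ with a neighborhood of the zero section of $W$. For a section $\sigma$, let $e_t(\sigma)\in\Omega^1(N;W)$ be its covariant derivative with respect to $\cD_t$. Locally, $e_t(\sigma)=d\sigma+\Gamma_t(x,\sigma)$. The derivative of $\sigma\mapsto\nabla^*e_0(\sigma)$ at $0$ is the invertible operator $\nabla^*\nabla$. By the implicit function theorem and elliptic regularity, there are sections $\sigma_t\to0$ with
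$$\nabla^*e_t(\sigma_t)=0,$$
and they are smooth in $t$ if $\cD_t$ is. We show that $e_t(\sigma_t)=0$ for small $t$. Assume instead that $e_i:=e_{t_i}(\sigma_{t_i})\neq0$ for a sequence $t_i\to0$.

Let $\nabla_i$ be the linearization of $e_{t_i}$ at $\sigma_{t_i}$, given locally by $d+\partial_v\Gamma_{t_i}(x,\sigma_{t_i})$. These are linear connections on $W$ that converge to $\nabla$. Differentiating the local formula shows that $\varphi_i:=d_{\nabla_i}e_i$ is the curvature of $\cD_{t_i}$ at the points of $\sigma_{t_i}$. Let $Z_i$ be the projection of $R_{t_i}$ along $\sigma_{t_i}$, rescaled so that $Z_i\to Z$. The hypothesis $[R_t,\cD_t]\subset\cD_t$ gives
\begin{equation}\label{eq:basic}
\iota_{Z_i}d_{\nabla_i}e_i=0 .
\end{equation}
If $F_i$ is the curvature of $\nabla_i$, it follows that
$$(\iota_{Z_i}d_{\nabla_i}+d_{\nabla_i}\iota_{Z_i})\varphi_i=\iota_{Z_i}(F_i\wedge e_i).$$
The right-hand side has order zero in $e_i$. Lemma \ref{lem:estimate} then yields $\norm{\varphi_i}_r\leq C\norm{e_i}_r$ for each large $r$ and all large $i$. Since $\nabla^*e_i=0$, the elliptic estimate for $(d_{\nabla_i},\nabla^*)$ gives $\norm{e_i}_{r+1}\leq C\norm{e_i}_r$. By interpolation, $\norm{e_i}_{r+1}\leq C\norm{e_i}_0$.

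Hence a subsequence of $e_i/\norm{e_i}_0$ converges in $C^\infty$ to a form $e\neq0$. It satisfies $\nabla^*e=0$, and $\iota_Zd_\nabla e=0$ by \eqref{eq:basic}. By acyclicity $e=\nabla\sigma$ for some $\sigma$, so $\norm{e}_0^2=\langle\nabla^*e,\sigma\rangle=0$. This is a contradiction.
\end{proof}

\subsection{Anchors}

Let $m=n-3\geq5$. Let $G\subset\mathrm{SU}(m)$ be the finite group generated by the even permutation matrices and by the diagonal matrices of determinant one whose entries are cube roots of unity. It is perfect, since the alternating group is perfect and the diagonal matrices in $G$ are products of commutators with three-cycles. The characters of the diagonal subgroup on the coordinate lines are distinct and non-trivial, and no product of two of them is trivial. Hence $\C^m$ is irreducible and not self-dual, so its commutant as a real representation is $\C$. Moreover, none of the modules
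\begin{equation}\label{eq:modules}
\C^m,\qquad \Sym^2\C^m,\qquad \mathfrak{sl}_m(\C)
\end{equation}
has a non-zero $G$-invariant vector.

\begin{defi}
Let $\rho\colon\Gamma=\pi_1(X)\to G$ be onto. The pair $(X,\rho)$ is \emph{admissible} if $H^1(\Gamma;W\otimes\chi)=0$ for each module $W$ in \eqref{eq:modules} and each character $\chi=\exp(i\oint\eta)$, where $\eta$ is a closed real one-form on $X$.
\end{defi}

Note that $H^0(\Gamma;W\otimes\chi)=0$ as well, because commutators act on $W\otimes\chi$ through all of $G$. Let $V_\rho\to N$ be the flat Hermitian bundle with holonomy $\rho$. We regard $V_0=V_\rho\oplus L$ as a symplectic vector bundle with its natural connection $\nabla^0$. Let $J_1,J_2$ be the complex structures of the two summands, extended by zero. They span the Lie algebra $\mathfrak t$ of a two-torus $\mathbb T$ of parallel automorphisms of $V_0$.

\begin{defi}\label{def:anchor}
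Let $(X,\rho)$ be admissible. An \emph{anchor of type} $(X,\rho)$ for a stable Hamiltonian structure $(\lambda,\omega)$ on $M$ is an immersion $f\colon N\to M$ such that:
\begin{enumerate}
\item[(A1)] $f^*(\lambda,\omega)$ is geodesic;
\item[(A2)] $df(TN)$ contains $R$, and $df(TN)/\langle R\rangle$ is the sum of the generalized eigenspaces of $A$ for the non-real eigenvalues;
\item[(A3)] the symplectic normal bundle $V$, with its Bott connection, is isomorphic to $(V_0,\nabla^0+\vartheta_1J_1+\vartheta_2J_2)$ for some real one-forms $\vartheta_1,\vartheta_2$.
\end{enumerate}
The \emph{parameters} of $f$ are those of $f^*(\lambda,\omega)$.
\end{defi}

By (A2), an anchor is an integral manifold of the distribution $\cD$ of Section \ref{ss:coupling}, so (A3) makes sense.

\begin{lemma}\label{lem:anchoracyclic}
For an anchor, the bundles $V$ and $\mathfrak{sp}(V)/\mathfrak t$ are acyclic.
\end{lemma}

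\begin{proof}
The curvatures of $\nabla^0$ and of the Bott connection vanish on $Z$. So $d\vartheta_j$ is an exact invariant form, and Lemma \ref{lem:inv}(3) gives $\vartheta_j=\tau_j\alpha+\eta_j$ with $\tau_j\in\R$ and $\eta_j$ closed. With the twisted connections, we have $V=V_\rho\oplus L$ and
$$\mathfrak{sp}(V)/\mathfrak t\cong\mathfrak{su}(V_\rho)\oplus\Sym^2V_\rho\oplus(V_\rho\otimes\overline L)\oplus(V_\rho\otimes L)\oplus L^2 .$$
The summands involving $L$ have scalar curvature with a non-zero $\psi$-component, so Lemma \ref{lem:acyclic}(1) applies. It also applies to $V_\rho$ and $\Sym^2V_\rho$ if $\tau_1\neq0$. In the remaining cases, the summand or its complexification is flat, and Lemma \ref{lem:acyclic}(2) applies by admissibility.
\end{proof}

For the rest of this section we fix a stable homotopy $(\lambda_t,\omega_t)$ and an admissible pair, which is the type of all our anchors. Choose a smooth family of one-forms $\zeta_t$ with $d\zeta_t=\dot\omega_t$, and let $C$ be a bound for $|\dot\lambda_t(R_t)|$ and $|\zeta_t(R_t)|$ on $[0,1]\times M$.

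\begin{prop}\label{prop:open}
Let $f$ be an anchor for $(\lambda_{t_0},\omega_{t_0})$ with parameters $(a,b,c)$. For $t$ near $t_0$, the structure $(\lambda_t,\omega_t)$ has an anchor with parameters $(a_t,b,c_t)$. The functions $a_t,c_t$ are smooth, equal $a,c$ at $t_0$, and satisfy
\begin{equation}\label{eq:ode}
|\dot c_t|\leq Cc_t,\qquad|\dot a_t|\leq Cc_t .
\end{equation}
\end{prop}

\begin{proof}
Pull back the distributions $\cD_t$ to an immersed tubular neighborhood of $f$. By Lemma \ref{lem:anchoracyclic} and Proposition \ref{prop:horizontal}, they have a smooth family of integral manifolds $f_t$ with $f_{t_0}=f$. By Proposition \ref{prop:geodesic}(1), there are diffeomorphisms $h_t\to\Id$ such that $f_th_t$ satisfies (A1).

Identify the normal bundle of $f_th_t$ symplectically with $V_0$, so that its Bott connection $\nabla^t$ tends to $\nabla^{t_0}$ as $t\to t_0$. Since $\nabla^{t_0}$ is unitary, Lemma \ref{lem:inv}(1) applies to the bilinear forms and to the endomorphisms of this bundle. The tensors $\nabla^t(\omega_t|_V)$ and $\nabla^t(A_t|_V)$ are invariant and vanish on $Z$. Hence $\omega_t|_V$ and $A_t|_V$ are parallel.

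Consider the bundle over $N$ of symplectic automorphisms of $V_0$ modulo precomposition with $\mathbb T$. It inherits a connection from $\nabla^0$ on the source and $\nabla^t$ on the target. Both curvatures vanish on $Z$, so the horizontal lift of $Z$ preserves this connection. For $t=t_0$ the class of the identity is a horizontal section, with linearization $\mathfrak{sp}(V)/\mathfrak t$. A second application of Proposition \ref{prop:horizontal} gives a nearby horizontal section for $t$ near $t_0$. It lifts to an automorphism of $V_0$, and this proves (A3).

The holonomies of $\nabla^t$ along products of commutators of loops form the group $G\oplus1$, with which $A_t|_V$ commutes. So $A_t$ preserves both summands and is a complex scalar on $V_\rho$. Being self-adjoint for $\omega_t$, it is a real scalar on $V_\rho$, and also on the plane $L$. This proves (A2).

The parameter $b$ is constant, since it is determined by the integral of $\omega_t$ over the image of a fiber $S^2$. Let $\gamma,\bar\gamma$ be the two orbits of $Z$ over a closed geodesic of length $\ell$, and let $\Sigma$ be a two-chain in $N$ with boundary $\gamma+\bar\gamma$. The curves $h_t(\gamma)$ and $h_t(\bar\gamma)$ are the continuations of hyperbolic closed orbits, so they depend smoothly on $t$. Their images form a cycle $\gamma_t$ of closed Reeb orbits in $M$, and
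$$\int_{\gamma_t}\lambda_t=2\ell c_t,\qquad\int_{f_th_t(\Sigma)}\omega_t=2\ell a_t+b\int_\Sigma\psi .$$
Since $d\lambda_t$ and $\omega_t$ vanish on $R_t$, the derivatives of these two integrals are $\int_{\gamma_t}\dot\lambda_t$ and $\int_{\gamma_t}\zeta_t$. Both are bounded by $2\ell c_tC$, which gives \eqref{eq:ode}.
\end{proof}

\begin{prop}\label{prop:closed}
Let $f_i$ be anchors for $(\lambda_{t_i},\omega_{t_i})$ with parameters $(a_i,b,c_i)$. Suppose that $(t_i,a_i,c_i)\to(t,a,c)$ with $c>0$. Then $(\lambda_t,\omega_t)$ has an anchor with parameters $(a,b,c)$.
\end{prop}

\begin{proof}
At every limit point of the sets $f_i(N)$, the operator $A_t$ has the double eigenvalues $c/(a\pm ib)$, and its other eigenvalues are real. So $\cD_t$ is defined near the compact set of these points, and $\cD_{t_i}\to\cD_t$ there. As the $f_i$ are integral manifolds, their second fundamental forms are uniformly bounded with all derivatives. Their volumes are also bounded, because $\lambda\wedge\omega^2$ is a volume form on $\cD$ and
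$$\int_Nf_i^*(\lambda_{t_i}\wedge\omega_{t_i}^2)=c_i(a_i^2+b^2)\int_N\alpha\wedge d\alpha^2 .$$
Immersions of a closed manifold into a compact one with these bounds subconverge in $C^\infty$ after reparametrization \cite[Theorem 1.3]{Br}. So we may assume that $f_ig_i\to f$ for some diffeomorphisms $g_i$. The immersion $f$ is an integral manifold of $\cD_t$, and satisfies (A2).

Apply Proposition \ref{prop:geodesic}(2) and set $k_i=g_ih_i$. Then $f_ik_i\to f$, and $fk_i^{-1}$ satisfies (A1) with parameters $(a,b,c)$. It remains to check (A3). Let $V_i\cong k_i^*V_0$ be the normal bundle of $f_ik_i$. With their Bott connections, these bundles converge to the normal bundle $V$ of $f$. There are finitely many homomorphisms $\pi_1(N)\to G$, so we may assume that the flat bundle $U=k_i^*V_\rho$ does not depend on $i$.

For each $g\in G$, fix a product of commutators of loops based at a point $x$, along which $U$ has holonomy $g$. Along this loop $V_i$ has holonomy $g\oplus1$. The endomorphism $J_1$ of $V_i$ at $x$ is a fixed real linear combination of these holonomies, because the commutant of $G$ on $\C^m$ is $\C$. Hence $J_1$ converges. The curvature of the second summand of $V_i$ is $(\pm k_i^*\psi+\tau_{2,i}\,k_i^*d\alpha)J_2$, and the forms $k_i^*\psi$ and $k_i^*d\alpha$ do not depend on $i$. Hence $J_2$ converges too. We obtain a parallel splitting $V=V'\oplus V''$ into Hermitian bundles.

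For large $i$ the line bundle $V''$ is isomorphic to $k_i^*L$, and any two unitary connections on it differ by a one-form. Finally, consider the complex linear $G$-equivariant maps from $U_x$ to the first summand of $(V_i)_x$. They form a complex line, which extends to a parallel and topologically trivial line bundle of homomorphisms. These lines are the images of the averaging projections, so they converge. The limit is a parallel and topologically trivial line subbundle of $\operatorname{Hom}(U,V')$. By Schur's lemma, a suitably normalized section of it is a unitary isomorphism $U\to V'$. It intertwines the connections up to a term $\vartheta_1J_1$. Thus $fk_i^{-1}$ is an anchor for large $i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:persist}}
Let $(a_0,b,c_0)$ be the parameters of an anchor for $(\lambda_0,\omega_0)$. Let $I\subset[0,1]$ be the set of times $t$ at which there is an anchor of the same type whose parameters $(a,b,c)$ satisfy
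$$|\log(c/c_0)|\leq Ct,\qquad|a-a_0|\leq Cc_0e^Ct .$$
It contains $0$, and it is closed by Proposition \ref{prop:closed}. If $t\in I$ and $t<1$, then $I$ contains an interval $[t,t+\epsilon)$ by Proposition \ref{prop:open}. Hence $1\in I$. \hfill\qedsymbol

\section{Non-discreteness of stable homotopy classes}\label{s:construction}

We now create anchors by small perturbations. First we construct a group of compactly supported Hamiltonian diffeomorphisms of a ball with a cohomologically rigid fixed point (Proposition \ref{prop:group}). Then we realize this action as a flat connection over infinitely many hyperbolic manifolds (Proposition \ref{prop:flat}). Finally, we insert a dilated copy of such a connection into a fixed stable Hamiltonian structure (Proposition \ref{prop:insert}).

\subsection{A rigid fixed point}

Let $B\subset\C^m$ be the open ball of radius $7$, with its standard symplectic form $\omega_0$, and let $\cG$ be the universal cover of $\Ham_c(B)$. For an open set $U\subset B$, let $\cG(U)\subset\cG$ be the subgroup defined by the Hamiltonians with compact support in $U$. Subgroups with disjoint supports commute, and $g\,\cG(U)g^{-1}=\cG(g(U))$. We use Banyaga's fragmentation lemma \cite{Ba}: if $U$ is covered by open balls $U_j\subset B$, then every element of $\cG(U)$ is a product of elements of the groups $\cG(U_j)$.

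\begin{prop}\label{prop:group}
There are a finitely presented group $\Lambda$ and homomorphisms $\Lambda\to\cG$ and $\rho\colon\Lambda\to G$, the second one onto, such that:
\begin{enumerate}
\item each $\gamma\in\Lambda$ acts near $0\in B$ as the linear map $\rho(\gamma)$;
\item $H^1(\Lambda;W\otimes\chi)=0$ for every complex $G$-module $W$ without non-zero invariant vectors and every character $\chi\colon\Lambda\to\mathrm U(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $g\in G$, choose a path in $\mathrm{SU}(m)$ from the identity to $g$. Multiply its quadratic Hamiltonian by a function of $|z|$ that equals $1$ for $|z|\leq2$ and is supported in $\{|z|<3\}$. The resulting isotopy preserves $|z|$. It defines an element $\tilde g\in\cG$ that acts as $g$ on $\{|z|\leq2\}$.

Let $\mathcal S=\{1<|z|<6\}$. We claim that $r_{g,h}=\tilde g\,\tilde h\,(\widetilde{gh})^{-1}$ lies in $\cG(\mathcal S)$. On $\{|z|\leq2\}$, the product isotopy is a loop in $\mathrm{SU}(m)$. Contract this loop, and cut off as above the quadratic Hamiltonians that generate the contraction. We get a contractible loop in $\Ham_c(B)$, supported in $\{|z|<3\}$, which agrees with the given loop on $\{|z|\leq2\}$. Composing with its inverse gives a representative of $r_{g,h}$ that is the identity there. Its Hamiltonian is constant on that ball. The constant is zero, since all the Hamiltonians involved vanish at the origin. This proves the claim.

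Choose balls $O_1,O_2\subset\{3<|z|<4\}$ with disjoint closures. Let $\mathcal C\subset\cG$ be generated by $\cG(\{|z|>5\})$ and by the flows of $G$-invariant Hamiltonians supported in $\{0<|z|<2\}$. The elements of $\mathcal C$ commute with every $\tilde g$ and with $\cG(O_1)$ and $\cG(O_2)$.

Every point $z\in\overline{\mathcal S}$ is moved into $\mathcal S$ by some element of $\mathcal C$. This is clear if $|z|>1$. If $|z|=1$, take the linear Hamiltonian that generates the translation by $z$. It is invariant under the stabilizer of $z$ in $G$, so we can cut it off near $z$ and extend it $G$-invariantly.

The group $\cG(\mathcal S)$ acts transitively on $\mathcal S$. Hence $\overline{\mathcal S}$ is covered by finitely many small balls $U_j\subset B\setminus\{0\}$ with the following two properties. Each $U_j$ is disjoint from $O_1$ or from $O_2$. Moreover, there are $c_j\in\mathcal C$ and $y_{j,1},y_{j,2}\in\cG(\mathcal S)$ such that $y_{j,l}c_j(U_j)\subset O_l$ for $l=1,2$. Fragment the finitely many elements $r_{g,h}$ and $y_{j,l}$ with respect to this cover, and let $\cU$ be the finite set of fragments.

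Let $\Lambda$ be the group with generators $\tilde g$, $c_j$ and $u\in\cU$, and the following relations, all of which hold in $\cG$.
\begin{enumerate}
\item[(R1)] Each $r_{g,h}$ equals its chosen word in $\cU$.
\item[(R2)] Each $c_j$ commutes with each $\tilde g$.
\item[(R3)] For $u\in\cU$, choose $j$ with $u\in\cG(U_j)$, and let $u_l$ be the conjugate of $u$ by the word $y_{j,l}c_j$. Then $u_1$ and $u_2$ commute with each other, with all the $\tilde g$ and with all the $c_i$. Each element of $\cU$ commutes with $u_1$ or with $u_2$, according to which of $O_1,O_2$ its ball misses.
\end{enumerate}
The generators $c_j$ and $u$ are the identity near the origin. Taking germs at $0$ defines $\rho$ and gives (1).

Let $\phi$ be a cocycle with values in $W\otimes\chi$. If $x,y\in\Lambda$ commute, then
\begin{equation}\label{eq:commute}
(x-1)\phi(y)=(y-1)\phi(x).
\end{equation}
Suppose first that $\chi(u)\neq1$ for some $u\in\cU$. Then $u_1$ and $u_2$ act as the scalar $\chi(u)$. After subtracting a coboundary we have $\phi(u_1)=0$. By \eqref{eq:commute} and (R3), $\phi$ vanishes on $u_2$, and then on every generator.

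Suppose now that $\chi$ is trivial on $\cU$, so that $\cU$ acts trivially. Since $G$ is perfect, no non-zero vector of $W\otimes\chi$ is fixed by all the $\tilde g$. By \eqref{eq:commute} and (R3) we get $\phi(u_1)=0$, and hence $\phi(u)=0$, for every $u\in\cU$. So $\phi$ descends to the quotient of $\Lambda$ by the normal closure of $\cU$. In this quotient the $\tilde g$ form a finite group by (R1). After subtracting a coboundary, $\phi$ vanishes on all of them. Then \eqref{eq:commute} and (R2) give $\phi(c_j)=0$.
\end{proof}

\subsection{Flat connections over hyperbolic manifolds}

Let $H$ be a one-form on $X$ with values in $C_c^\infty(B)$, which we regard as a one-form on $X\times B$. We call $H$ \emph{flat} if the kernel of $\omega_0+dH$ has rank three. This kernel is then a flat connection on $X\times B\to X$ with Hamiltonian holonomy, see \cite[Chapter 6]{MS}.

\begin{prop}\label{prop:flat}
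There are admissible pairs $(X_j,\rho_j)$, $j\in\mathbb N$, such that:
\begin{enumerate}
\item the volumes of the $X_j$ are distinct, and the ratio of any two is less than $2$;
\item each $X_j$ carries a flat form $H_j$ with a horizontal section $w_j\colon X_j\to B$ whose linear holonomy is $\rho_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a four-ball with one one-handle for each generator of $\Lambda$, and a link in its boundary representing the relators. By a theorem of Myers \cite{My} and Thurston's hyperbolization, every non-empty link in a closed oriented three-manifold is homotopic to one with hyperbolic complement. We take the link to be of this kind. Fix framings, increase each of them by an integer $j$, and attach two-handles. This gives a four-manifold $E_j$, homotopy equivalent to a two-complex, with $\pi_1(E_j)=\Lambda$. The fundamental group of $X_j=\partial E_j$ maps onto $\Lambda$, and we let $\rho_j$ be the composition with $\rho$.

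By Thurston's Dehn surgery theorem \cite{Th}, $X_j$ is hyperbolic for large $j$. Its volume is smaller than that of the link complement and tends to it. So (1) holds along a subsequence.

Let $\cW$ be a finite-dimensional unitary representation of $\Lambda$, and let $l$ be the number of relators. Then $H_2(E_j;\cW)$ is a subspace of the chain group $\cW^l$. The intersection form on it is the restriction of the form given by $\mathsf M+j\Id$, where $\mathsf M$ is a matrix over $\Z[\Lambda]$ that does not depend on $j$. The norm of $\mathsf M$ on $\cW^l$ is bounded independently of $\cW$. So for large $j$ the intersection form is definite for every $\cW$, and the first arrow of the exact sequence
$$H_2(E_j;\cW)\to H_2(E_j,X_j;\cW)\to H_1(X_j;\cW)\to H_1(E_j;\cW)\to0$$
is an isomorphism. By duality, $H^1(\Lambda;\cW)\cong H^1(X_j;\cW)$. For trivial $\cW$, this shows that every character $\exp(i\oint\eta)$ factors through $\Lambda$. Proposition \ref{prop:group}(2) now implies that $(X_j,\rho_j)$ is admissible.

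The homomorphism $\Lambda\to\cG$ defines a flat bundle over $E_j$ with fiber $B$. Since $\cG$ is simply connected and $E_j$ has no handle of index greater than two, this bundle has a smooth trivialization as a $\Ham_c(B)$-bundle, constructed handle by handle. The form $\omega_0$ induces a closed two-form on the total space, whose kernel is the flat connection. In the trivialization, its restriction over $X_j$ is $\omega_0+dH_j$ for a flat form $H_j$. The fixed point $0\in B$ gives the section $w_j$.
\end{proof}

\subsection{Inserting an anchor}

Fix $k\geq2$ and set $d=2k^2+5k+1$. The hypothesis of Theorem \ref{thm:main} reads $n-1\geq6(d+1)$. Let $Y$ be the principal $\R/\Z$-bundle over the torus $\C^{n-1}/\Z^{2n-2}$ with a connection form $\lambda_\infty$ whose curvature is the standard symplectic form. Let $\omega_{S^2}$ be the area form of the unit sphere, and set
$$M=Y\times S^2,\qquad\omega_\infty=d\lambda_\infty+\omega_{S^2}.$$
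The pair $(\lambda_\infty,\omega_\infty)$ is a stable Hamiltonian structure. Its coupling operator has only the eigenvalues $1$ and $0$, so it has no anchor.

We will work in a long and thin tube, provided by the following lemma.

\begin{lemma}\label{lem:wrap}
For each $s\geq2$ there is a unitary splitting $\C^{n-1}=\C^6\oplus\C^{n-7}$ such that the product $\mathcal O$ of the open balls of radii $s^d/8$ and $1/(8s)$ in the two factors injects into the torus.
\end{lemma}

\begin{proof}
Write $\C^{n-1}=(\C^6)^{d+1}\oplus\C^{n-1-6(d+1)}$. Take as first factor the subspace of vectors $(v,s^{-1}v,\dots,s^{-d}v,0)$. Suppose that a lattice vector $(l_0,\dots,l_d,l')$ is a difference of two points of $\mathcal O$. Then $|l'|<1/(4s)$, and there is $v$ with $|v|<s^d/4$ and $|l_i-s^{-i}v|<1/(4s)$ for all $i$. Hence $l'=0$ and $l_d=0$. If $l_i=0$ with $i\geq1$, then $|s^{-i}v|<1/(4s)$, so $|l_{i-1}|<1$ and $l_{i-1}=0$. By induction the lattice vector is zero.
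\end{proof}

\begin{prop}\label{prop:insert}
Let $(X,\rho)$ be one of the pairs of Proposition \ref{prop:flat}. For large $s$ there are stable Hamiltonian structures $(\lambda_s,\omega_s)$ on $M$ such that:
\begin{enumerate}
\item $[\omega_s]=[\omega_\infty]$, and $(\lambda_s,\omega_s)\to(\lambda_\infty,\omega_\infty)$ in $C^k$ as $s\to\infty$;
\item $(\lambda_s,\omega_s)$ has an anchor of type $(X,\rho)$;
\item if $(\lambda_s,\omega_s)$ has an anchor of type $(X',\rho')$, then $X'$ is isometric to a finite cover of $X$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $H$ and $w_X\colon X\to B$ be the flat form and its horizontal section. We use the scales
$$r=\frac1{8s},\qquad S=s^{k+2},\qquad T=s^{d-1},\qquad\varepsilon=\frac{r}{100S}.$$
All the constants implicit in $O(\cdot)$ are independent of $s$. We denote by $\lambda_0$ the radial primitive of the standard symplectic form of a linear space.

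\medskip
\emph{Coordinates.} Embed $X$ in $\R^6$. The tangent bundle of $X$ is trivial, so its normal bundle is an oriented bundle of rank three with $w_2=0$, and is trivial too. Let $\iota\colon X\times B^3\to\R^6$ be a tubular neighborhood. Write $(q,p)$ for the coordinates of $\C^6=T^*\R^6$, and $z''$ for those of $\C^{n-7}$. Near the dilated copy of $X$, define $\xi\in X$, $y,y^*\in\R^3$ and $\Pi\in T^*_\xi X$ by
$$q=T\,\iota(\xi,y/T),\qquad p\cdot dq=T\,\Pi+y^*\cdot dy .$$
Using the hyperbolic metric, set
$$u=|\Pi|-S,\qquad x=(\xi,\Pi/|\Pi|)\in N,\qquad z=(y,y^*,z'')\in\R^{2n-8}.$$
For large $s$, the region $\{u^2+|z|^2<r^2\}$ is contained in $\mathcal O$, so it embeds in the torus. Let $\mathcal T\subset Y$ be its preimage. The circle bundle is trivial over $\mathcal O$. With a suitable fiber coordinate $\theta$, we have on $\mathcal T$
\begin{equation}\label{eq:normal}
\lambda_\infty=d\theta+T(S+u)\,\alpha+\lambda_0(z),
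\end{equation}
where $\alpha$ stands for $x^*\alpha$.

We measure derivatives on $Y$ in the frame formed by $\partial_\theta$ and the horizontal lifts of constant vector fields. The map $\xi$ is a fixed smooth function of $q/T$, and $x$ is a fixed smooth function of $(q/T,p/S)$. The functions $|\Pi|$ and $y^*$ are homogeneous of degree one in $p$, with coefficients depending on $q/T$, and $|p|=O(S)$. Hence, on $\mathcal T$, the derivatives of each positive order are
\begin{equation}\label{eq:bounds}
O(1/T)\text{ for }\xi,\qquad O(1/S)\text{ for }x,\qquad O(1)\text{ for }u\text{ and }z,\qquad O(S)\text{ for }\theta .
\end{equation}
The last bound follows from \eqref{eq:normal}, since $\alpha=\langle\Pi/|\Pi|,d\xi\rangle$ is $O(1/T)$ with all its derivatives.

\medskip
\emph{The one-form.} Let $\kappa_1,\kappa_2$ be fixed cut-off functions of $(u^2+|z|^2)/r^2$, with compact support in $\mathcal T$. We require that $\kappa_1=1$ on the \emph{core} $\{u^2+|z|^2\leq r^2/16\}$, and that $\kappa_2=1$ near $\supp\kappa_1$. Set $K=1+\kappa_1u/S$. On the core, \eqref{eq:normal} gives
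$$\lambda_\infty/K=TS\,\alpha+d\theta+I\,d\theta+\lambda_0(\hat z),\qquad\text{where }I=K^{-1}-1,\quad\hat z=K^{-1/2}z .$$
The coordinates $w=(I,\theta,\hat z)/\varepsilon$ take values in $\R^{2n-6}=\C^m$. Together with $x$, they identify an open subset of the core with $N\times B$. Define
$$\lambda_s=\lambda_\infty/K+\varepsilon^2H(\xi,w),$$
where the last term is extended by zero outside $N\times B$. On that subset,
\begin{equation}\label{eq:dlambda}
d\lambda_s=TS\,d\alpha+\varepsilon^2(\omega_0+dH).
\end{equation}

By \eqref{eq:bounds}, the $C^{k+1}$-norm of $K-1$ is $O(r^{-k}/S)=O(s^{-2})$. The derivatives of $w$ are $O(S/\varepsilon)=O(s^{2k+5})$, and $H$ is a combination of the differentials $d\xi$. So the $C^{k+1}$-norm of $\varepsilon^2H(\xi,w)$ is
$$O\big(\varepsilon^2\,T^{-1}s^{(2k+5)(k+1)}\big)=O\big(T^{-1}s^{2k^2+5k-1}\big)=O(1/s).$$
Thus $\lambda_s\to\lambda_\infty$ in $C^{k+1}$, and $\lambda_s$ is a contact form on $Y$ for large $s$.

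Let $R_Y$ be its Reeb field. Outside $\supp\kappa_1$ it equals $\partial_\theta$. On $\mathcal T$ we have
\begin{equation}\label{eq:drift}
dx(R_Y)=\delta\,Z
\end{equation}
for some function $\delta$. Indeed, on $N\times B$, equation \eqref{eq:dlambda} shows that $R_Y$ is parallel to the horizontal lift of $Z$ for the flat connection. Away from $\supp H$, the form $\lambda_s$ is the sum of $F\alpha$, where $F=T(S+u)/K>0$, and of a form in the variables $(\theta,u,z)$. Pairing $\iota_{R_Y}d\lambda_s=0$ with $\ker\alpha\subset TN$ gives \eqref{eq:drift}. On the core, $F=TS$ and $\delta\neq0$.

\medskip
\emph{The two-form.} An orthonormal trivialization of $TX$ turns the tautological unit vector into a map $v\colon N\to S^2$. Let $\Theta_0\in\Omega^1(N;\mathfrak{so}(3))$ be the connection on $N\times\R^3$ that makes $v$ parallel and induces on $v^\perp$ the connection of $L$. Its curvature is $\pm\psi$ times the infinitesimal rotation about $v$. Set $\Theta=\kappa_2\,x^*\Theta_0$, a connection on $Y\times S^2\to Y$. Its curvature vanishes on $R_Y$. Near $\supp\kappa_1$ this follows from \eqref{eq:drift}. Elsewhere it holds because $R_Y=\partial_\theta$ and $\Theta$ is pulled back from the torus.

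Let $\mu\colon S^2\to\mathfrak{so}(3)^*$ be the moment map, and consider the coupling form $\omega_{S^2}+d\langle\mu,\Theta\rangle$. With the appropriate sign convention, this form makes the horizontal spaces of $\Theta$ orthogonal to the spheres. On horizontal vectors it is given, up to sign, by the pairing of $\mu$ with the curvature \cite[Chapter 6]{MS}. Define
$$\omega_s=d\lambda_s+\omega_{S^2}+d\langle\mu,\Theta\rangle .$$
By \eqref{eq:bounds}, the $C^{k+1}$-norm of $\Theta$ is $O(r^{-k-1}/S)=O(1/s)$. So $\omega_s\to\omega_\infty$ in $C^k$, the difference $\omega_s-\omega_\infty$ is exact, and $\lambda_s\wedge\omega_s^n>0$ for large $s$. The horizontal lift $R_s$ of $R_Y$ lies in the kernels of both $\omega_s$ and $d\lambda_s$. Hence $(\lambda_s,\omega_s)$ is a stable Hamiltonian structure, and (1) holds.

\medskip
\emph{The anchor.} Over a neighborhood of $\supp\kappa_1$, lift $\ker\alpha\subset TN$ to $Y$ using the flat connection on $N\times B$ and the product structure elsewhere. Lift the result to $M$ using $\Theta$, and call it $\widehat Q$. Let $\widehat Z$ be the $\Theta$-horizontal lift of $dx^{-1}(\langle Z\rangle)$. The splitting
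$$TM=\widehat Q\oplus\widehat Z\oplus TS^2$$
is orthogonal for both $d\lambda_s$ and $\omega_s$. The coupling operator equals $1$ on $\widehat Z/\langle R_s\rangle$ and $0$ on $TS^2$. On $\widehat Q$, at a point with component $\nu\in S^2$, we have
\begin{equation}\label{eq:Qhat}
d\lambda_s=F\,d\alpha,\qquad\omega_s=F\,d\alpha\pm\langle\nu,v(x)\rangle\,\psi .
\end{equation}

Define $f\colon N\to N\times B\times S^2\subset M$ by $f(x)=(x,w_X(\xi),v(x))$. This section is horizontal for both connections. By \eqref{eq:dlambda} and \eqref{eq:Qhat}, the structure $f^*(\lambda_s,\omega_s)$ is geodesic with parameters $(TS,\pm1,TS)$, and (A2) holds. Near $f(N)$, the distribution $\cD=\widehat Q\oplus\langle R_s\rangle$ is the horizontal distribution of the product of the two connections. Its linearization along $f$ is $V_\rho\oplus L$. So $f$ is an anchor, which proves (2).

\medskip
\emph{Other anchors.} Let $f'\colon N'\to M$ be an anchor of type $(X',\rho')$. Outside $\supp\kappa_1$ the time one map of $R_s$ is the identity, so the image of $f'$ lies over $\supp\kappa_1$. By (A2) and the splitting above, $df'(TN')=\widehat Q\oplus\langle R_s\rangle$.

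The core is invariant under the flow. Outside it, $\lambda_s$ is invariant under $\partial_\theta$, under $Z$ and under the unitary group acting on $z$. The corresponding momenta $1/K$, $F$ and $|z|^2/(2K)$ are first integrals, hence so are $u$ and $|z|$. There, $\delta$ is a function of $(u,|z|)$. So if $\delta$ vanishes at a point, it vanishes along its orbit. Along such an orbit $x$ is constant, and by \eqref{eq:drift} the map $dx$ conjugates the linearized flow on $\widehat Q$ to the identity of $Q_x$. This cannot happen on $f'(N')$, where the flow is Anosov.

Thus $\delta\neq0$ on $f'(N')$, and $x\circ f'\colon N'\to N$ is a local diffeomorphism, hence a finite covering. So $\pi_1(X')$ is isomorphic to a subgroup of finite index of $\pi_1(X)$, and (3) follows from Mostow rigidity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Fix a $C^k$-neighborhood of $(\lambda_\infty,\omega_\infty)$. For each $j$, apply Proposition \ref{prop:insert} to the pair $(X_j,\rho_j)$, with $s$ so large that the resulting structure $(\lambda^j,\omega^j)$ lies in this neighborhood. We have $[\omega^j]=[\omega_\infty]$.

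The structure $(\lambda^j,\omega^j)$ has an anchor and $(\lambda_\infty,\omega_\infty)$ has none, so they are not stably homotopic by Theorem \ref{thm:persist}. Suppose that $(\lambda^i,\omega^i)$ and $(\lambda^j,\omega^j)$ are stably homotopic. By Theorem \ref{thm:persist}, the second one has an anchor of type $(X_i,\rho_i)$. By Proposition \ref{prop:insert}(3), the volume of $X_i$ is then an integer multiple of that of $X_j$. Proposition \ref{prop:flat}(1) forces $i=j$. \hfill\qedsymbol\\

We close with two comments on the scope of the result.

\begin{Remark}
The anchor of $(\lambda_s,\omega_s)$ has parameter $c=TS$, which tends to infinity with $s$. By \eqref{eq:ode}, $\log c$ changes by a bounded amount along any given stable homotopy. This is where we use that stable homotopies are smooth families, as in the definition of \cite{CV}. We make no claim about families that are only continuous in the parameter.
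\end{Remark}

\begin{Remark}\label{rem:limits}
The dimension is large because a tube of length $T$ has to fit in a fixed manifold, while remaining thick enough for the cut-offs to be $C^k$-small. We have not tried to optimize the bound, but with this method it must grow with $k$. We do not know whether discreteness fails in dimension five, or in some fixed dimension for the $C^\infty$-topology.
\end{Remark}

\end{document}
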